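# The asymptotically exact elastic energy of tangent director fields in convex polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an error of square-root order, the infimum of the Dirichlet energy in every homotopy class of tangent unit-vector fields on every convex polyhedron. The leading term is the value of a transport problem with separate costs in the interior, on the faces and on the edges. For reflection-symmetric classes in a rectangular prism we evaluate it explicitly and show that the error is bounded. We also find the optimal dependence on the aspect ratio in a bound of Majumdar, Robbins and Zyskin.

## 1. Introduction

### Setting

Let $P\subset\mathbb R^3$ be a compact convex polyhedron with nonempty interior and vertex set $\mathcal V$. Faces and edges are closed. For a face $F$ with outward unit normal $\nu_F$, put
$$H_F^+=\{s\in S^2:s\cdot\nu_F>0\},\qquad H_F^-=S^2\setminus H_F^+ .$$
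Let $C_F$ be the oriented boundary of $H_F^+$, let $d\theta_F$ be its arclength form, and let $\omega$ be the area form of $S^2$.

A *tangent field* is a continuous map $n:P\setminus\mathcal V\to S^2$ with values in $C_F$ on each face $F$. For a homotopy class $h$ of tangent fields, set
$$E(n)=\int_P|\nabla n|^2,\qquad E(h)=\inf_{n\in h}E(n).$$

The *link* of a point $a$ is $\Sigma_a=P\cap\partial B_\rho(a)$, with $\rho$ small, oriented away from $a$. The *trapped areas* and *turning angles* at a vertex $a$ are
$$\Omega_a=\int_{\Sigma_a}n^*\omega,\qquad \Theta_{aF}=\int_{\partial\Sigma_a\cap F}n^*d\theta_F\quad(F\ni a).\tag{1}$$
They are homotopy invariants. By Stokes' theorem, $\sum_a\Omega_a=0$ and $\sum_{a\in F}\Theta_{aF}=0$.

On each edge, $n$ equals one of the two unit tangent vectors, called the *edge orientation*. Up to sign, $\Theta_{aF}$ is $2\pi$ times an integer, the *kink number*, plus a nonzero angle in $(-\pi,\pi)$ fixed by the edge orientations. Put $|h|=\sum|\Omega_a|+\sum|\Theta_{aF}|$. This quantity is bounded away from zero.

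We use two published facts.

* Tangent fields with the same edge orientations, kink numbers and trapped areas are homotopic [2].
* Smooth fields are $H^1$-dense among the finite-energy fields of each class ([3, Theorem 3.1]; see also [4, §2]).

Throughout, a *prism* is $[0,L_x]\times[0,L_y]\times[0,L_z]$ with $L_x\ge L_y\ge L_z$. Its diagonal has length $L$, and $\kappa=L_x/L_z$. A class is *symmetric* if it contains a field that is even about all three mid-planes. We then write $\Omega$ and $k_x,k_y,k_z$ for its trapped area and kink numbers at the origin.

### Previous results

The best results I know are due to Majumdar, Robbins and Zyskin, who build on Brezis, Coron and Lieb [6].

1. In [1, 3] they prove $E(h)\ge2\sum_a\Omega_a\phi(a)$ for every 1-Lipschitz $\phi$. For conformal and anticonformal symmetric classes in a prism, [1] gives
$$8L_z|\Omega|\le E(h)\le 8L|\Omega|.\tag{2}$$

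2. In [4] they improve the lower bound to
$$E(h)\ge E^-(h):=2\int_{S^2}W\Big(\sum_a w_a(s)[a]\Big)\,ds.$$
Here $w_a(s)$ is the degree of $n|_{\Sigma_a}$ over $s$, $[a]$ is the unit mass at $a$, and $W$ is the length of a minimal connection. For prisms they prove $E(h)\le C\kappa^3E^-(h)$, and leave open whether $\kappa^3$ is optimal.

3. In [5] they compute, using a nonabelian invariant, the infimum $\mathcal E$ of the corresponding two-dimensional problem on a spherical octant. This gives $4L_z\mathcal E\le E(h)\le4L\mathcal E$ for all symmetric classes. They ask for an extension to nonsymmetric classes and other polyhedra.

These two-sided bounds concern only prisms, and each leaves a gap of a factor at least $\sqrt3$.

### New results

For an edge $e=F\cap G$ with dihedral angle $\gamma_e$, put
$$b_e^+=2\gamma_e/\pi,\qquad b_e^-=2-b_e^+.$$
For signs $\sigma,\tau$, the lune $H_F^\sigma\cap H_G^\tau$ has area $\pi b_e^{\sigma\tau}$.

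Call a family $\Phi=(\phi,(\psi_F))$ of functions $\phi:P\to\mathbb R$ and $\psi_F:F\to\mathbb R$ *admissible* if:

* **(A1)** $\phi$ is 1-Lipschitz on $P$;
* **(A2)** $\phi\pm\psi_F$ are 1-Lipschitz on each face $F$;
* **(A3)** $\psi_F\pm\psi_G$ is $b_e^\pm$-Lipschitz on each edge $e=F\cap G$.

Define
$$N(h)=2\sup_{\Phi\text{ admissible}}\Big(\sum_a\Omega_a\phi(a)+\sum_F\sum_{a\in F}\Theta_{aF}\psi_F(a)\Big).\tag{3}$$
A small multiple of any Lipschitz family is admissible. Hence (3) is a norm of the invariants, and $N(h)$ is comparable to $|h|$. Restricting to $\psi_F=0$ gives the lower bound of [1].

**Theorem 1.** For every convex polyhedron $P$ there is a constant $C_P$ such that every homotopy class satisfies
$$|E(h)-N(h)|\le C_P\sqrt{N(h)}.$$
In particular, $E(h)/N(h)\to1$ as $|h|\to\infty$.

**Theorem 2.** For symmetric classes in a prism,
$$E(h)=8\max\Big(|\Omega|\,p_0+2\pi\sum_{j=x,y,z}|k_j|\,p_j\Big)+O(1),$$
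where the error is bounded independently of $h$. The maximum is taken subject to
$$|p_0|+|p_i|\le\min(L_j,L_k),\qquad |p_i|+|p_j|\le L_k\qquad(\{i,j,k\}=\{x,y,z\}).\tag{4}$$
Two special cases are the following.

(a) If $|\Omega|\ge2\pi\sum|k_j|$, which includes the range of classes singled out in [1], then (2) sharpens to
$$E(h)=8L_z|\Omega|+16\pi(L_y-L_z)|k_z|+O(1).$$

(b) In the unit cube, for every symmetric class,
$$E(h)=\max\Big\{8|\Omega|,\ 16\pi\max_j|k_j|,\ 4|\Omega|+8\pi\sum_j|k_j|\Big\}+O(1).$$

**Theorem 3.** For every convex polyhedron, $\sup_hE(h)/E^-(h)<\infty$. For prisms there is an absolute constant $C_0$ such that
$$\kappa\le\sup_h\frac{E(h)}{E^-(h)}\le C_0\kappa .$$

The error constants in Theorems 1 and 2 depend on $P$, so the earlier bounds can still be better for small classes. I do not claim that the exponent $1/2$ in Theorem 1 is optimal.

The use of Lipschitz potentials and dipoles comes from [6]. Inserting dipoles into a given map and removing neutral singularities follows Bethuel [7]. Concentration of energy on edges was observed in [1]. The transport problem below is of the multi-material type studied in [8], which is linked to other sphere-valued variational problems in [9].

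Below, $c$ and $C$ denote positive constants depending only on $P$, unless stated otherwise.

## 2. Networks and a collapsing map

A *charge* $q=(\Omega,(\Theta_F))$ consists of finitely supported signed measures, $\Omega$ on $P$ and $\Theta_F$ on $F$, each of total mass zero. Put
$$\langle q,\Phi\rangle=\int\phi\,d\Omega+\sum_F\int\psi_F\,d\Theta_F,\qquad N(q)=2\sup_{\Phi\text{ admissible}}\langle q,\Phi\rangle .$$
By (1), a class $h$ defines a charge $q(h)$ supported on $\mathcal V$, and $N(h)=N(q(h))$.

*Dipoles* are the following charges. Here $D=2\pi([x]-[y])$, and unlisted components vanish.

| Type | Endpoints | Charge | Cost per unit length |
|---|---|---|---|
| sphere | $x,y\in P$ | $\Omega=2D$ | $8\pi$ |
| hemisphere | $x,y\in F$ | $\Omega=D,\ \Theta_F=\pm D$ | $4\pi$ |
| edge | $x,y\in e=F\cap G$ | $\Theta_F=D,\ \Theta_G=\pm D$ | $4\pi b_e^\pm$ |

The length of a dipole is $|x-y|$. A *network* for $q$ is a finite representation $q=\sum c_id_i$ by dipoles with real coefficients. Its cost is $\sum|c_i|\operatorname{cost}(d_i)$. It is an *integer network* if all $c_i$ are integers.

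**Lemma 4.** $N(q)$ is the infimum of the costs of networks for $q$.

*Proof.* Dipoles span the space of charges, so the infimum is a finite seminorm. Every linear functional on charges equals $2\langle\cdot,\Phi\rangle$ for some family of functions $\Phi$. It is dominated by this seminorm exactly when (A1)–(A3) hold. Apply the Hahn–Banach theorem. ∎

Let $r(x)=\operatorname{dist}(x,\mathcal V)$ and $d_F(x)=\operatorname{dist}(x,F)$. Let $\ell_F$ be the signed distance to the plane of $F$, nonnegative on $P$. For $x\in F$ put
$$t(x)=\operatorname{dist}(x,\partial F),\qquad m(x)=\sqrt{r(x)t(x)}.$$
We need two elementary facts.

**(G1)** There is $c_0\in(0,1)$ such that, for $x\in P\setminus\mathcal V$, at most two faces satisfy $d_F(x)\le c_0r(x)$, and two such faces share an edge. Away from the vertices this follows by compactness. Near a vertex it then follows by scaling.

**(G2)** If $x\in F$ and $G\ne F$, then $\ell_G(x)\ge c\,t(x)$. Indeed, $\ell_G|_F$ is affine, nonnegative and not identically zero.

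**Lemma 5.** For small $\delta>0$ there is a $(1+C\delta)$-Lipschitz map $T:P\to P$, fixing the vertices, with the following properties.

(a) If $d_F(x)\le\delta r(x)$, then $Tx\in F$.

(b) If $x,y\in\partial P$ and no face contains both $Tx$ and $Ty$, then
$$|Tx-Ty|+c\delta\big(m(Tx)+m(Ty)\big)\le(1+C\delta)|x-y|.$$

*Proof.* Fix a large constant $M$, and then take $\delta$ small. Put
$$X=x+M\delta\sum_F\big(c_0r(x)-d_F(x)\big)_+\nu_F,$$
and let $Tx$ be the point of $P$ nearest to $X$. Both $x\mapsto X$ and $T$ are $(1+C\delta)$-Lipschitz and fix $\mathcal V$.

(a) We may assume $r=r(x)>0$. By (G1), $X=x+\alpha\nu_F+\beta\nu_G$, where
$$\alpha\ge M\delta(c_0-\delta)r,\qquad 0\le\beta\le M\delta c_0r,$$
and $k=\nu_F\cdot\nu_G$ satisfies $|k|\le1-c$. If there is no second face $G$ in (G1), take $\beta=k=0$. For $M$ large and $\delta$ small,
$$\ell_F(X)\le\delta r-\alpha-k\beta\le-\delta r.\tag{5}$$
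Thus $Tx\in\partial P$. Since $|Tx-x|\le|X-x|\le c_0r$, the point $Tx$ lies on no face other than $F$ or $G$.

Suppose $Tx\notin F$. Then $X=Tx+u\nu_G$ with $0\le u=-\ell_G(X)\le k\alpha+\beta$, and $\ell_F(Tx)=\ell_F(X)+ku$. This is negative if $k\le0$. If $k>0$, it is at most $\delta r-(1-k^2)\alpha<0$. Either case contradicts $Tx\in P$.

(b) Write $x'=Tx$, $y'=Ty$ and $l=|x-y|$, and define $Y$ from $y$ as above. We have $Y-y'=\sum_{G\ni y'}u_G\nu_G$ with $u_G\ge0$. Applying (5) to a face containing $y$ gives $\sum u_G\ge|Y-y'|\ge\delta r(y)$. None of the faces $G\ni y'$ contains $x'$, so (G2) gives
$$(Y-y')\cdot(y'-x')=\sum u_G\ell_G(x')\ge c\delta\,r(y)t(x').$$
Also $(X-x')\cdot(x'-y')\ge0$ by convexity. Expanding $|X-Y|^2$, we obtain
$$|x'-y'|^2+c\delta\,r(y)t(x')\le(1+C\delta)l^2.$$

Now $r(x')\le2r(y)+2l$, and $t(x')\le Cl$ by (G2). Therefore $m(x')^2\le2r(y)t(x')+Cl^2$, and
$$|x'-y'|^2+c\delta\,m(x')^2\le(1+C\delta)l^2.$$
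By Cauchy–Schwarz, $|x'-y'|+c\delta\,m(x')\le(1+C\delta)l$. Average this with the same inequality for $y'$. ∎

## 3. The lower bound

Let $\mathcal S$ consist of the following sets of faces: $\emptyset$, the singletons $\{F\}$, and the pairs $\{F,G\}$ sharing an edge. In these three cases:

* $P_S$ denotes $P$, $F$, or $F\cap G$;
* $\mathcal K_S$ denotes the partition of $S^2$ into one piece, the two hemispheres $H_F^\pm$, or the four lunes $H_F^\sigma\cap H_G^\tau$.

Let $\mathsf M_S$ be the operator that averages a function on $S^2$ over each piece of $\mathcal K_S$. Let $\Pi_S$ be the nearest-point projection onto $P_S$. An *$S$-potential* is a function $\xi(x,s)$ that is 1-Lipschitz in $x$ and constant in $s$ on each piece of $\mathcal K_S$.

**Lemma 6.** If $\Phi$ is admissible, there are $S$-potentials $\xi_S$ on $P_S\times S^2$ such that
$$\xi_\emptyset=\phi,\qquad \xi_{\{F\}}=\phi\pm\psi_F\ \text{ on }F\times H_F^\pm,\tag{6}$$
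and $\mathsf M_S\xi_{S'}=\xi_S$ on $P_{S'}$ whenever $S\subset S'$. If $\Phi$ is constant near each vertex, the $\xi_S$ are independent of $x$ there.

*Proof.* Formula (6) defines the potentials for $|S|\le1$. On an edge $e=F\cap G$, set
$$\xi_{\{F,G\}}=\frac{\phi+\sigma\psi_F+\tau\psi_G+\sigma\tau v}{b_e^{\sigma\tau}}\quad\text{on }e\times(H_F^\sigma\cap H_G^\tau).$$
The averages are correct for any function $v$ on $e$.

Let a prime denote the derivative along $e$. The Lipschitz condition requires $v'$ to lie in the four intervals with centres $-(\sigma\tau\phi'+\tau\psi_F'+\sigma\psi_G')$ and radii $b_e^{\sigma\tau}$.

If two sign pairs differ in one place, the centres are at most $2=b_e^++b_e^-$ apart, by (A2). If they differ in both places, the centres are $2|\psi_F'+\sigma\tau\psi_G'|\le2b_e^{\sigma\tau}$ apart, by (A3). So the intervals meet pairwise, and hence have a common point. Let $v'$ be the common point nearest to $0$, and integrate. ∎

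For $0<\delta\le c_0$, put
$$U_S=\{x\in P:\ d_F(x)\le\delta r(x)\text{ for all }F\in S\}.$$

**Proposition 7.** Let $\xi_S$, for $S\in\mathcal S$, be $S$-potentials defined on all of $P\times S^2$. Suppose that $\xi_S$ is independent of $x$ near each vertex of $P_S$, and that $\mathsf M_S\xi_{S'}=\xi_S$ on $U_{S'}$ whenever $S\subset S'$. Define $\Phi$ by (6). Then, for every class $h$,
$$2\langle q(h),\Phi\rangle\le E(h)+C/\delta .$$

*Proof.* Let $n\in h$ be smooth with finite energy. The form $n^*\omega$ is closed and vanishes on the faces. The form $n^*d\theta_F$ is closed on $F$ and vanishes on the edges. Removing small balls about the vertices and applying Stokes' theorem gives
$$\langle q(h),\Phi\rangle=-\int_Pd\phi\wedge n^*\omega+\sum_F\int_Fd\psi_F\wedge n^*d\theta_F.\tag{7}$$
We convert the face integrals into volume integrals.

*Step 1: a partition of unity.* Put
$$\zeta_F=\min\Big(1,\frac{d_F}{\delta r}\Big),\qquad \chi_S=\prod_{F\in S}(1-\zeta_F^2)\prod_{F\notin S}\zeta_F^2.$$
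The function $\chi_S$ vanishes outside $U_S$. By (G1), $\sum_{S\in\mathcal S}\chi_S=1$ on $P\setminus\mathcal V$.

The gradient of $\zeta_F$ is bounded by $2/(\delta r)$ and vanishes outside $U_{\{F\}}$. The set $U_{\{F\}}\cap\{\rho\le r\le2\rho\}$ has volume at most $C\delta\rho^3$, and $1/r$ is integrable on $\partial P$. Hence
$$\int_P|\nabla\zeta_F|^2+\int_{\partial P}|\nabla_{\rm tan}\zeta_F|\le C/\delta.\tag{8}$$

*Step 2: Stokes' theorem.* For a bounded function $g$ on $S^2$ with mean $\bar g$, put $\lambda(g)=*d\Delta^{-1}(g-\bar g)$. By elliptic regularity this 1-form is continuous. It is linear in $g$, and $d\lambda(g)=(g-\bar g)\omega$.

Write $\xi_S=\sum_{K\in\mathcal K_S}u_K(x)1_K(s)$, and define
$$A_S=\sum_K1_K(n)\,du_K,\qquad \Gamma_S=\sum_Kdu_K\wedge n^*\lambda(1_K).$$
Then $|A_S|\le1$. On $U_S$ the mean of $\xi_S$ over $S^2$ is $\phi$, so
$$\int_{\partial P}\chi_S\Gamma_S=\int_Pd\chi_S\wedge\Gamma_S-\int_P\chi_S(A_S-d\phi)\wedge n^*\omega.\tag{9}$$

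To justify (9), note that its integrands vanish near $\mathcal V$, and that $\chi_S$, $u_K$ and $n$ are locally Lipschitz elsewhere. So Stokes' theorem applies once each $1_K$ is mollified. The mollified functions converge boundedly, and pointwise off the great circles. Their forms $\lambda$ converge uniformly. Finally, $n^*\omega=0$ almost everywhere on the preimage of a great circle, so we may pass to the limit.

*Step 3: the boundary terms.* The restriction of $\lambda(g)$ to $C_F$ has the form
$$\big(\operatorname{avg}_{H_F^+}g-\bar g\big)\,d\theta_F+df,\qquad f\in C^1(C_F).$$
On $F$, only the sets $S\ni F$ contribute. For these, the averaging hypothesis shows that $g=\xi_S(x,\cdot)$ gives the coefficient $\psi_F(x)$ when $x\in F\cap U_S$.

Thus, on $F$, the form $\sum_S\chi_S\Gamma_S$ equals $d\psi_F\wedge n^*d\theta_F$ plus finitely many terms $\chi_S\,du_K\wedge d(f\circ n)$. The functions $f$ depend only on $P$. Integrating by parts on $F$, each such term has integral bounded in absolute value by
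$$C\Big(\operatorname{length}(\partial F)+\int_F|\nabla_{\rm tan}\chi_S|\Big)\le C/\delta.$$
Sum (9) over $S$, and use (7) and the inequality $|n^*\omega|\le\frac12|\nabla n|^2$. This gives
$$\langle q(h),\Phi\rangle\le\frac12\sum_S\int_P\chi_S|A_S||\nabla n|^2+\sum_S\int_Pd\chi_S\wedge\Gamma_S+\frac C\delta.\tag{10}$$

*Step 4: the cut-off error.* We bound the middle term by the energy that the first term leaves unused.

Consider pairs $(S,F)$ with $F\notin S$ and $S'=S\cup\{F\}\in\mathcal S$. Let $\eta$ be the product defining $\chi_S$ with the factor for $F$ omitted. Then $\chi_S=\eta\zeta_F^2$ and $\chi_{S'}=\eta(1-\zeta_F^2)$. The product rule and (G1) give
$$\sum_Sd\chi_S\wedge\Gamma_S=-\sum_{(S,F)}\eta\,d(\zeta_F^2)\wedge(\Gamma_{S'}-\Gamma_S).\tag{11}$$
The term indexed by $(S,F)$ vanishes outside $U_{S'}$.

Fix such a pair. Each $K\in\mathcal K_S$ is the union of two pieces of $\mathcal K_{S'}$. Let $g_K$ be constant on these two pieces and zero outside $K$, with mean $0$ and mean square $1$ on $K$. Put $v_K=\operatorname{avg}_K(\xi_{S'}g_K)$, a 1-Lipschitz function of $x$. On $U_{S'}$ we have
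$$\xi_{S'}-\xi_S=\sum_Kv_Kg_K,\qquad \Gamma_{S'}-\Gamma_S=\sum_Kdv_K\wedge n^*\lambda(g_K).$$
Averaging $|d_x\xi_{S'}|^2\le1$ over $K$ gives $|du_K|^2+|dv_K|^2\le1$. Therefore
$$|dv_K|^2\le2(1-|A_S|)\quad\text{a.e. on }U_{S'}\cap\{n\in K\}.\tag{12}$$

Write $\lambda(g_K)=\lambda_K+df_K$, where $f_K\in C^1(S^2)$ and $\lambda_K$ is bounded and vanishes outside $K$. If $K=S^2$, take $f_K=0$. If $K$ is a hemisphere, $\lambda(g_K)$ is closed on the opposite open hemisphere and continuous up to its boundary. Take for $f_K$ a $C^1$ extension of a primitive there.

To treat the term containing $df_K$, apply Stokes' theorem to $f_K(n)\,\eta\,d(\zeta_F^2)\wedge dv_K$, which vanishes near $\mathcal V$. By (8), that term has integral at most
$$C\int_P|\nabla\eta||\nabla\zeta_F|+C\int_{\partial P}|\nabla_{\rm tan}\zeta_F|\le C/\delta$$
in absolute value. By (12), Young's inequality and (8), the terms containing $\lambda_K$ contribute at most
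$$C\int_P\eta\zeta_F|\nabla\zeta_F|(1-|A_S|)^{1/2}|\nabla n|\le\varepsilon\int_P\chi_S(1-|A_S|)|\nabla n|^2+\frac{C}{\varepsilon\delta}.$$
Take $1/\varepsilon$ to be twice the number of faces, and sum over the pairs in (11). We obtain
$$\sum_S\int_Pd\chi_S\wedge\Gamma_S\le\frac12\sum_S\int_P\chi_S(1-|A_S|)|\nabla n|^2+\frac C\delta.$$
Together with (10), this gives $2\langle q(h),\Phi\rangle\le E(n)+C/\delta$. ∎

**Proof of the lower bound in Theorem 1.** In (3) we may restrict to families that are constant near each vertex. Indeed, a radial map collapsing each $P\cap B_\varepsilon(a)$ to $a$ can be chosen $(1+C\varepsilon)$-Lipschitz and face-preserving. Compose $\Phi$ with it, divide by $1+C\varepsilon$, and let $\varepsilon\to0$.

For such a family, take $\xi_S$ from Lemma 6 and $T$ from Lemma 5. Since $T(U_S)\subset P_S$, the functions
$$(1+C\delta)^{-1}\xi_S(\Pi_STx,s)$$
satisfy the hypotheses of Proposition 7. As $T$ fixes the vertices, we conclude that for all small $\delta$,
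$$E(h)\ge N(h)-C\delta N(h)-C/\delta.\tag{13}$$
Since $N(h)\ge c$, we may take $\delta$ to be a small constant times $N(h)^{-1/2}$. ∎

## 4. The upper bound

### Realising integer networks

Let $\mathcal R$ be the set of locally Lipschitz maps $n:P\setminus Z\to S^2$, where $Z\supset\mathcal V$ is a finite set depending on $n$, such that:

* $n$ is tangent on each face and takes a single value on each edge;
* $|\nabla n|\le C_n/\operatorname{dist}(\cdot,Z)$ for some constant $C_n$.

These maps have finite energy. Applying (1) at every point of $Z$ defines a charge $q(n)$. In the next two proofs, constants may depend on the maps involved.

**Lemma 8.** Given $n\in\mathcal R$, a dipole $d$ and $\varepsilon_0>0$, there is $n'\in\mathcal R$ with the same edge orientations such that
$$q(n')=q(n)+d,\qquad E(n')\le E(n)+\operatorname{cost}(d)+\varepsilon_0.$$

*Proof.* Call $P$, $F$ or $e$ the *cell* of the dipole, according to its type. Bend the segment slightly at its midpoint and subdivide it. We may then assume that the open segment avoids $Z$ and lies in the relative interior of its cell. Add its endpoints to $Z$.

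Use orthonormal coordinates $(u,z)\in(0,l)\times\mathbb R^2$ along the segment, and put $\rho(u)=\min(u,l-u)$. For small $\varepsilon$, consider the spindle $|z|\le2\varepsilon\rho(u)$. There $|\nabla n|\le C/\rho$, and $P$ coincides with $(0,l)\times Q$. Here $Q$ is a plane, half-plane or wedge, of angle $\gamma=2\pi$, $\pi$ or $\gamma_e$.

Put $s_0=n(l/2,0)$. Let $R(u)$ be the family of rotations with $R(l/2)=I$ and angular velocity $(n\times\partial_un)(u,0)$. Then $R(u)s_0=n(u,0)$ and $|R'|\le C/\rho$. For a hemisphere dipole, $R$ fixes $\nu_F$. For an edge dipole, $R=I$.

Let $v$ parametrise the great circle perpendicular to $s_0$ by arclength. For $z=e^{-\tau+i\vartheta}$ with $\tau\ge0$ and $0\le\vartheta\le\gamma$, set
$$B(z)=\cos\beta(\tau)\,s_0+\sin\beta(\tau)\,v(\alpha_0+\alpha\vartheta/\gamma).$$
Here $\beta$ increases from $\beta(0)=0$ to $\beta_*\in\{\pi,2\pi\}$ according to
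$$\beta'=(|\alpha|/\gamma)(|\sin\beta|+\eta),$$
with $\eta>0$ small, and then stays constant. The map $B$ is Lipschitz and equals $s_0$ on $|z|=1$. Its energy satisfies
$$\int|\nabla B|^2\le2\gamma\int\beta'^2\,d\tau=\frac{4|\alpha|\beta_*}{\pi}+O(\eta).\tag{14}$$

Choose the parameters as follows.

* *Sphere.* Take $\beta_*=\pi$ and $\alpha=\pm2\pi$. Then $B$ covers $S^2$ with multiplicity $\pm1$.
* *Hemisphere.* Take $\beta_*=\pi$, $\alpha=\pm\pi$ and $v(\alpha_0)\in C_F$. The four choices give the multiplicities $\pm1_{H_F^+}$ and $\pm1_{H_F^-}$.
* *Edge.* Let the side $\vartheta=0$ lie in $F$. Take $\beta_*=2\pi$, $0<|\alpha|<\pi$, $v(\alpha_0)\in C_F$ and $v(\alpha_0+\alpha)\in C_G$. Then $B$ covers a lune of area $2|\alpha|$ and its antipode with opposite orientations. The four choices give the multiplicities $1_{H_F^+}-1_{H_G^\mp}$ and their negatives, with $2|\alpha|=\pi b_e^\pm$. Also $B(0)=s_0$, so the edge orientation is preserved.

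In each case $B$ satisfies the tangency conditions. Since $\partial H_F^\pm=\pm C_F$, the signed areas and turning angles of these maps are exactly those in the table of dipoles, with either overall sign. The main term of (14) is the corresponding cost per unit length.

Put $\varrho=|z|/(\varepsilon\rho(u))$. Keep $n'=n$ outside the spindle, and define
$$n'(u,z)=\begin{cases}R(u)\,B\big(z/(\varepsilon\rho(u))\big),&\varrho\le1,\\ n\big(u,(\varrho-1)z\big),&1\le\varrho\le2.\end{cases}$$
Then $n'\in\mathcal R$. On the link of each endpoint, $n'$ is a reparametrisation of $n$ with a copy of $B$ inserted. The orientations at the two endpoints are opposite. So the appropriate choice of $B$ gives $q(n')=q(n)+d$.

The $z$-derivatives in $\{\varrho\le1\}$ contribute exactly $l\int|\nabla B|^2$ to the energy. All other derivatives in the spindle are bounded by $C/\rho$, uniformly in $\varepsilon$, and contribute $O(\varepsilon^2)$. Choose $\eta$ small and then $\varepsilon$ small. ∎

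**Lemma 9.** Let $n\in\mathcal R$, and suppose $q(n)$ vanishes at $a\in Z\setminus\mathcal V$. Then the singularity at $a$ can be removed by a change near $a$ that adds arbitrarily little energy.

*Proof.* The maps $n_\rho(s)=n(a+\rho s)$, for small $\rho$, are uniformly Lipschitz on a fixed sphere, hemisphere or lune.

Each is homotopic to a constant through tangent maps, by a Lipschitz homotopy. Indeed, its boundary curves are loops of winding number zero in their great circles. Contract them within those circles, fixing their base points, and extend this homotopy. The signed area remains zero. The resulting map is constant on the boundary and has degree zero, so it is null-homotopic relative to the boundary.

By Arzelà–Ascoli, choose $\rho_j\to0$ with $\|n_{\rho_j}-n_{\rho_1}\|_\infty<1$. Join $n_{\rho_j}$ to $n_{\rho_1}$ by normalised linear interpolation, which preserves tangency. Follow this by one fixed null-homotopy of $n_{\rho_1}$.

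These homotopies are uniformly Lipschitz. Place the $j$th in the shell $\rho_j/2\le|x-a|\le\rho_j$, and use the final constant inside. The added energy is $O(\rho_j)$. ∎

Suppose $n_0\in\mathcal R$ has the edge orientations of $h$. Lemmas 8 and 9 and the classification [2] give
$$E(h)\le E(n_0)+\text{the cost of any integer network for }q(h)-q(n_0).\tag{15}$$

### Rounding real networks

For a finitely supported measure $\mu$ of mass zero, $W(\mu)$ is the minimum of $\sum|c_i||x_i-y_i|$ over all representations $\mu=\sum c_i([x_i]-[y_i])$. This is a norm. By the standard theory of the transport problem, the minimum is attained with endpoints in $\operatorname{supp}\mu$, and with integer coefficients if $\mu$ is integer-valued (see [6]).

Call a charge *integral* if all $\Theta_F/2\pi$, and also $(\Omega-\sum_F\Theta_F)/4\pi$, are integer-valued.

**Proposition 10.** Let $q$ be an integral charge supported on $\mathcal V$.

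(a) Any network for $q$ with all endpoints in $\mathcal V$ can be replaced by an integer network at extra cost at most $C$.

(b) For small $\delta$, there is an integer network for $q$ of cost at most $(1+C\delta)N(q)+C/\delta$.

*Proof.* For each edge $e$, let $\epsilon_{eF}$ be $1$ for one adjacent face and $-1$ for the other. Collect the terms $c_i([x_i]-[y_i])$ of a network according to the type of dipole. This gives measures of mass zero, $\mu_0$ on $P$, $\mu_F^\pm$ on $F$ and $\mu_e^\pm$ on $e$. They represent $q$ exactly when
$$\begin{aligned}\mu_F^+&=\frac{\Theta_F}{2\pi}+\mu_F^--\sum_{e\subset F}(\mu_e^++\epsilon_{eF}\mu_e^-),\\ \mu_0&=\frac{\Omega-\sum_F\Theta_F}{4\pi}-\sum_F\mu_F^-+\sum_e\mu_e^+.\end{aligned}\tag{16}$$
The cheapest network with these measures costs
$$8\pi W(\mu_0)+4\pi\sum_{F,\pm}W(\mu_F^\pm)+4\pi\sum_{e,\pm}b_e^\pm W(\mu_e^\pm).\tag{17}$$

Regard $\mu_F^-$ and $\mu_e^\pm$ as free variables, which determine the others by (16). Then (17) is $C$-Lipschitz in the free variables for the norm $W$. If they are integer-valued, so are the others, and (17) is attained by an integer network. It therefore suffices to round the free variables.

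We use the following observation. Let $\mu$ have mass zero and finite support in a connected finite union of segments $\mathcal G$. After subdividing $\mathcal G$, we can write $\mu=\sum c_i([x_i]-[y_i])$ as a sum over its segments. Rounding the $c_i$ gives an integer-valued $\mu'$ of mass zero with
$$W(\mu-\mu')\le\operatorname{length}(\mathcal G).\tag{18}$$
Taking $\mathcal G=\partial F$ and $\mathcal G=e$ proves (a).

For (b), Lemma 4 gives a network of cost at most $N(q)+1$. By (16), $\mu_0$ is supported on $\partial P$, so we may assume that all endpoints lie on $\partial P$.

Apply the map $T$ of Lemma 5 to all endpoints. It maps each face and edge into itself and fixes $\mathcal V$, so the result is again a network for $q$. If a sphere dipole now has both ends on one face, replace it by the two hemisphere dipoles with the same ends. This changes neither charge nor cost.

Let $I$ be the cost of the new network, and keep the notation $\mu$ for its measures. Lemma 5(b) applies to all remaining sphere dipoles, so
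$$I+c\delta\int m\,d|\mu_0|\le(1+C\delta)(N(q)+1).\tag{19}$$
By (16), $\mu_F^-=-\mu_0$ in the relative interior of $F$. Since $m=0$ on the edges,
$$\sum_F\int m\,d|\mu_F^-|=\int m\,d|\mu_0|.$$

Fix $0<\eta<1$. For each edge $e$ of $F$ and each endpoint $a$ of $e$, draw the chords of $F$ from $a$ that make angles $(j\eta)^2\le\pi/2$ with $e$, for $j=0,1,2,\dots$. Their union $\mathcal G_F$ contains $\partial F$, is connected, and has length at most $C/\eta$. We claim that
$$\operatorname{dist}(x,\mathcal G_F)\le C\eta\,m(x)\qquad(x\in F).\tag{20}$$

To see this, let $x$ be interior to $F$. Let $e$ be the edge of $F$ nearest to $x$, and let $a$ be its nearer endpoint. Then $|x-a|\le Cr(x)$: if $r(x)$ is small then $a$ is the nearest vertex, and otherwise the bound is immediate. Also $t(x)=|x-a|\sin\vartheta$, where $\vartheta\le\pi/2$ is the angle between $x-a$ and $e$.

One of our rays from $a$ has angle in $[\vartheta-2\eta\sqrt\vartheta,\vartheta]$. Its distance from $x$ is at most $t(x)$, so its nearest point lies in $F$. That distance is also at most $2\eta|x-a|\sqrt\vartheta\le C\eta\,m(x)$. This proves (20).

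Move each atom of $\mu_F^-$ to a nearest point of $\mathcal G_F$, and round by (18). Round $\mu_e^\pm$ on $e$. We obtain an integer network of cost at most
$$I+C\eta\int m\,d|\mu_0|+C/\eta.$$
Take $\eta$ to be a small constant times $\delta$, and apply (19). ∎

**Proof of the upper bound in Theorem 1.** For each of the finitely many systems of edge orientations that occur, fix a field $n_0\in\mathcal R$ with those orientations and with $Z=\mathcal V$.

To construct one, start from any tangent field $n$ with those orientations. Outside small balls about the vertices, replace it by the normalisation of $\sum_i\chi_i(x)n(x_i)$. Here $(\chi_i)$ is a fine Lipschitz partition of unity, and $\chi_i$ is supported in a small ball about $x_i$ that meets only faces containing $x_i$. Extend the result into the vertex balls so that it is constant along rays.

Let $h$ have the edge orientations of $n_0$. We check that $q(h)-q(n_0)$ is integral. At a vertex, the boundary curves of the two link maps differ on each face by a loop in $C_F$, of winding number $j_F$ say. So the turning angles differ by $2\pi j_F$. The difference of the two image chains, minus $\sum j_FH_F^+$, is an integer 2-cycle on $S^2$. Its area therefore lies in $4\pi\mathbb Z$, as required.

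Since $E(n_0)\le C$ and $N(q(n_0))\le C$, Proposition 10(b) and (15) give
$$E(h)\le N(h)+C\delta N(h)+C/\delta.$$
Choose $\delta$ as after (13). ∎

## 5. Symmetric classes: proof of Theorem 2

In a prism, $b_e^\pm=1$. Let $\epsilon_a=\pm1$ be the parity of the number of mid-plane reflections taking the origin to $a$. Let $s_F=1$ for the faces through the origin, and $s_F=-1$ for the others. The charge of a symmetric class has the form
$$\Omega_a=\epsilon_a\Omega,\qquad \Theta_{aF}=\epsilon_as_F\Theta_j\quad(F\text{ normal to axis }j),\tag{21}$$
where $\big||\Theta_j|-2\pi|k_j|\big|=\pi/2$.

Let $\Lambda$ be the maximum of $\Omega p_0+\sum\Theta_jp_j$ subject to (4). The constraints are invariant under changes of sign, so it suffices to prove $E(h)=8\Lambda+O(1)$.

*Lower bound.* The mid-planes divide $P$ into eight boxes. On the box containing the vertex $a$, put
$$J(x)=\epsilon_a\Big(\frac12-\max_j\frac{|x_j-a_j|}{L_j}\Big).$$
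This function vanishes on the mid-planes, so it is continuous. Its Lipschitz constant on $P_S$ is the reciprocal of the shortest side of $P_S$.

For a maximiser $p$, set $\phi=p_0J$, and set $\psi_F=s_Fp_jJ$ when $F$ is normal to axis $j$. By (4) this family is admissible, and $2\langle q(h),\Phi\rangle=8\Lambda$. Now truncate $J$ at $\pm(\frac12-\varepsilon)$. The family remains admissible, becomes constant near the vertices, and has $2\langle q(h),\Phi\rangle=8(1-2\varepsilon)\Lambda$.

Fix $\delta=\min(c_0,1/(2\kappa))$. If $x\in U_S$, the maximum defining $J(x)$ is not attained in a direction normal to a face of $S$. Hence $J(\Pi_Sx)=J(x)$.

Take $\xi_S$ from Lemma 6. For $|S|\le1$, it depends on $x$ only through $J$. Therefore the functions $\xi_S(\Pi_Sx,s)$ satisfy the hypotheses of Proposition 7. Letting $\varepsilon\to0$ gives $E(h)\ge8\Lambda-C$.

*Upper bound.* Write the constraints (4) as $|u\cdot p|\le L_u$, where $u$ runs over the vectors $\mathbf e_0\pm\mathbf e_i$ and $\mathbf e_i\pm\mathbf e_j$ of $\mathbb R^4$. By linear programming duality,
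$$(\Omega,\Theta_x,\Theta_y,\Theta_z)=\sum_uc_uu,\qquad\sum_u|c_u|L_u=\Lambda.$$

The charge (21) with data $2\pi u$ is a sum of four dipoles on four parallel edges of length $L_u$. They are hemisphere dipoles when $u=\mathbf e_0\pm\mathbf e_i$, and edge dipoles otherwise. Their total cost is $16\pi L_u$.

So $q(h)$ has a network of cost $8\Lambda$ with endpoints in $\mathcal V$. By (16), $q(n_0)$ has such a network of bounded cost. Proposition 10(a) and (15) give $E(h)\le8\Lambda+C$.

*The special cases.* Put $K_j=2\pi|k_j|$. We may assume that all coordinates of $p$ are nonnegative. In case (a),
$$|\Omega|p_0+\sum K_jp_j=\Big(|\Omega|-\sum K_j\Big)p_0+\sum K_j(p_0+p_j)\le(|\Omega|-K_z)L_z+K_zL_y.$$
Equality holds at the feasible point $p=(L_z,0,0,L_y-L_z)$.

In case (b), the constraints say that any two coordinates of $p$ sum to at most $1$. If one coordinate equals $u\ge\frac12$, the others are at most $1-u$. By linearity in $u$, the maximum is attained at a coordinate vector or at $(\frac12,\frac12,\frac12,\frac12)$. ∎

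## 6. The aspect ratio: proof of Theorem 3

The function $w_a$ is constant on each component of $S^2\setminus\bigcup C_F$. We have $\Omega_a=\int w_a$, and $\Theta_{aF}$ is the integral along $C_F$ of the jump of $w_a$. If $d_{\min}$ is the least distance between two vertices, it follows that
$$E^-(h)\ge d_{\min}\sum_a\int_{S^2}|w_a|\ge c\,d_{\min}|h|.\tag{22}$$
Theorem 1 gives $E(h)\le C|h|$, which proves the first assertion.

*Upper bound for prisms.* In this part all constants are absolute. This includes the constant in (22), where now $d_{\min}=L_z$.

Let $n_*$ equal $x/|x|$ on the box at the origin, extended evenly across the mid-planes. Then $n_*\in\mathcal R$ and $E(n_*)\le4\pi L$.

We can reverse the orientation of any edge $e$ by the construction of Lemma 8 along the whole edge, with $|\alpha|=\pi/2$ and with $\beta_*=\pi$ in place of $2\pi$. By (14), this adds at most $2\pi\operatorname{length}(e)+\varepsilon_0$ to the energy. It changes each invariant by at most $\pi$. So every system of edge orientations has a field $n_0\in\mathcal R$ with $Z=\mathcal V$, with $E(n_0)\le CL_x$, and with invariants bounded by $C$.

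For $q=q(h)-q(n_0)$, set all free variables in (16) equal to zero. This gives an integer network of cost at most $CL_x(|h|+1)$. Since $|h|\ge\pi/2$, (15) and (22) yield
$$E(h)\le CL_x|h|\le C_0\kappa E^-(h).$$

*Sharpness.* Let $a=(0,0,0)$, $b=(L_x,0,0)$, $a'=(0,0,L_z)$ and $b'=(L_x,0,L_z)$. Using Lemmas 8 and 9, insert into $n_*$ a number $k$ of hemisphere dipoles in the bottom face and $k$ in the top face, so that $\sum_{v\in\mathcal V}w_v(s)[v]$ changes by
$$k\,1_{\{s_z>0\}}\big([a]-[b]-[a']+[b']\big).$$
Call the resulting class $h_k$. Pairing $a$ with $a'$ and $b$ with $b'$ shows that
$$E^-(h_k)\le8\pi kL_z+O(1).$$

The turning angles change by $2\pi k([b]-[a])$ on the bottom face and by $2\pi k([b']-[a'])$ on the top face. Let $\psi_F$ be the first coordinate function on these two faces, and let $\phi$ and all other $\psi_F$ vanish. This family is admissible, so
$$N(h_k)\ge8\pi kL_x-O(1).$$
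By Theorem 1, $\liminf_{k\to\infty}E(h_k)/E^-(h_k)\ge L_x/L_z=\kappa$. ∎
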